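\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Calder\'on's problem for the connection Laplacian]{A short proof of uniqueness in Calder\'on's problem for the analytic connection Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabdurakhmanov and Kokarev proved that a real-analytic vector bundle, its connection, and the metric on its base are determined by the Dirichlet-to-Neumann operator of the connection Laplacian on any open part of the boundary. We give a short proof, by gluing local gauge equivalences written in normal coordinates. It also shows that the identification of the bundles on the boundary need not be assumed to preserve inner products.
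\end{abstract}

\maketitle

\section{Statement and discussion of results}

\subsection{Introduction}
This note gives a short proof of the uniqueness theorem of Gabdurakhmanov and Kokarev~\cite{GK24} for the connection Laplacian with real-analytic data. Their theorem extends to vector bundles the solution of the analytic Calder\'on problem by Lassas and Uhlmann~\cite{LU01}.

There are two established approaches to results of this type. The first, due to Lassas, Taylor, and Uhlmann~\cite{LTU03}, enlarges the manifold and maps it into a Sobolev space by its Green kernel. It is the one taken in~\cite{GK24}, and more recently in~\cite{Val26}. The second is the Poisson embedding method, developed for scalar equations by Lassas, Liimatainen, and Salo~\cite{LLS20}, see also~\cite{CLLT26}. It continues a correspondence of points in harmonic coordinates, and then recovers the metric from jets of harmonic functions.

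Our proof rests on the observation that it is easier to continue the metric, the connection, and the harmonic sections all at once. In normal coordinates and radially parallel frames a local gauge equivalence is the identity map, so it extends to a whole normal ball by the identity theorem. These extensions fit together, and stay away from the boundary, because a harmonic section can be given arbitrary values at two points.

\subsection{Main result}
Throughout, \emph{analytic} means real-analytic, up to the boundary if there is one. An \emph{analytic system} $(M,g,E,\nabla)$ consists of a compact connected analytic Riemannian manifold $(M,g)$ with non-empty boundary, a real analytic vector bundle $E$ over $M$ of positive rank with an analytic inner product, and an analytic connection $\nabla$ compatible with this product.

Let $\Sigma\subset\partial M$ be open, and let $\mathcal D(\Sigma)$ be the space of smooth sections of $E|_{\partial M}$ with compact support in $\Sigma$. For $f\in\mathcal D(\Sigma)$ denote by $u^f$ the solution of
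$$
\Delta u=0,\qquad u|_{\partial M}=f,
$$
where $\Delta=\nabla^*\nabla$ is the connection Laplacian. The Dirichlet-to-Neumann operator is $\Lambda_\Sigma f=(\nabla_\nu u^f)|_\Sigma$, where $\nu$ is the outward unit normal.

Given two systems, let $\phi:E_1|_{\Sigma_1}\to E_2|_{\Sigma_2}$ be a vector bundle isomorphism covering a diffeomorphism $\psi:\Sigma_1\to\Sigma_2$, and put $\phi_*f=\phi\circ f\circ\psi^{-1}$. We say that $\phi$ \emph{intertwines} the Dirichlet-to-Neumann operators if $\Lambda_{\Sigma_2}\phi_*f=\phi_*\Lambda_{\Sigma_1}f$ for all $f\in\mathcal D(\Sigma_1)$. An isomorphism that preserves inner products is called \emph{Euclidean}.

\begin{theorem}
\label{t1}
Let $(M_i,g_i,E_i,\nabla^i)$, $i=1,2$, be analytic systems with $\dim M_i\geqslant 3$, and let $\Sigma_i\subset\partial M_i$ be non-empty open sets. Suppose that an analytic isomorphism $\phi:E_1|_{\Sigma_1}\to E_2|_{\Sigma_2}$ intertwines the Dirichlet-to-Neumann operators. Then there is an analytic isomorphism $\Phi:E_1\to E_2$, covering an isometry $\Psi:(M_1,g_1)\to(M_2,g_2)$, such that $\Phi^*\nabla^2=\nabla^1$ and $\Phi|_{\Sigma_1}=\phi$. If $\phi$ is Euclidean, then so is $\Phi$.
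\end{theorem}

For Euclidean $\phi$ this is~\cite[Theorem~1.1]{GK24}. Whether that hypothesis can be omitted was left open there. The sets $\Sigma_i$ need not be connected.

The same proof gives the version for surfaces,~\cite[Theorem~1.2]{GK24}. Here $M$ is a compact connected surface with a conformal class $c$. It carries the analytic structure defined by the isothermal charts of $c$, and its boundary is assumed analytic.

\begin{theorem}
\label{t2}
Let $E_1$ and $E_2$ be analytic vector bundles over such a surface $(M,c)$, with analytic inner products and compatible analytic connections $\nabla^1$ and $\nabla^2$. Let $\Sigma\subset\partial M$ be non-empty and open. Suppose that an analytic isomorphism $\phi:E_1|_\Sigma\to E_2|_\Sigma$ covers the identity and intertwines the Dirichlet-to-Neumann operators defined by a metric in $c$. Then $\phi$ extends to an analytic isomorphism $\Phi:E_1\to E_2$ that covers the identity and satisfies $\Phi^*\nabla^2=\nabla^1$. If $\phi$ is Euclidean, then so is $\Phi$.
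\end{theorem}

Among earlier arguments, ours is closest to that of~\cite{LLS20}. From that paper we take the idea of matching points by the values of harmonic extensions, and the use of the Runge property to separate points and to rule out limits on the boundary. The duality proof of the Runge property goes back to Lax~\cite{Lax56} and Malgrange~\cite{Mal56}, and Ceki\'c~\cite{Cek20} used this property to recover Yang--Mills connections and their bundles. The extension of analytic isometries in normal coordinates is classical, see Myers~\cite{My35} and~\cite[Chapter~VI]{KN63}. Lee and Uhlmann~\cite{LU89} applied such extension results to Calder\'on's problem under additional global hypotheses, and continuation along curves is also used in~\cite{LU01}.

Our contribution is to combine these ideas so that most of the earlier steps disappear. In contrast with~\cite{GK24}, there are no enlarged manifolds, no comparison of Green kernels, and no submanifolds of function spaces. The map we construct is linear on fibres from the outset. In contrast with~\cite{LLS20}, we use no harmonic coordinates and prescribe no derivatives of solutions, and the metric does not have to be recovered afterwards.

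Like the earlier proofs, ours starts from the determination of Taylor series on the boundary. This result is due to Lee and Uhlmann~\cite{LU89} for metrics, and to Ceki\'c~\cite{Cek20} and Gabdurakhmanov~\cite{Gab21} for connections; in~\cite{GK24} it is quoted. We prove it, starting from the standard factorisation of the Laplacian. As in~\cite{JL05,JW26}, we look at the first normal derivative at which the data could differ, but we arrange the induction so that only principal symbols are computed.

For smooth data, uniqueness has recently been announced for the Laplace--Beltrami operator~\cite{OA1} and for unitary connections on the trivial Hermitian bundle of rank two~\cite{OA2}. These statements do not cover arbitrary bundles, and we do not use them.

\subsection{Organisation of the paper}
Section~\ref{prems} lists the standard facts that we use. Theorem~\ref{t1} is proved in Section~\ref{cont}, and Theorem~\ref{t2} in Section~\ref{2dim}. The proofs of two lemmas, on prescribing values and on the geometry near the boundary, are given in Section~\ref{auxs}.

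\section{Preliminaries}
\label{prems}

\subsection{Harmonic sections}
Let $(M,g,E,\nabla)$ be an analytic system of dimension $n\geqslant 2$, and let $M^\circ$ be the interior of $M$. The operator $\Delta$ is formally self-adjoint and has principal symbol $\abs{\xi}^2_g\Id$. We use three facts from elliptic theory, see~\cite[Chapters~5 and~7]{Ta96} for the first two and~\cite{MN57} for the third.
\begin{itemize}
\item[(E1)] For smooth $w$ and $f$ the problem $\Delta u=w$, $u|_{\partial M}=f$ has a unique smooth solution.
\item[(E2)] For a distributional section $\mu$ with compact support in $M^\circ$ there is another one, $z_0$, such that $\mu-\Delta z_0$ is smooth, and $z_0$ is smooth wherever $\mu$ is. (Apply a properly supported parametrix to $\mu$.)
\item[(E3)] Distributional solutions of a homogeneous linear elliptic system with analytic coefficients on an open subset of $\mathbb R^n$ are analytic.
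\end{itemize}
By (E3), harmonic sections are analytic in the interior. We also obtain unique continuation from the boundary.
\begin{itemize}
\item[(UC)] Let $u$ be a smooth harmonic section over a connected open set $O\subset M$. If $u$ and $\nabla_\nu u$ vanish on a non-empty open subset of $O\cap\partial M$, then $u=0$ on $O$.
\end{itemize}
Indeed, in a chart at a point of that subset, extend the coefficients analytically across the boundary and extend $u$ by zero. The extension is a distributional solution, hence analytic, and therefore zero near the point. By analyticity $u$ then vanishes on the connected set $O\cap M^\circ$.

The next lemma is the only global property of harmonic sections that we need. It is proved in Section~\ref{auxs}.

\begin{lemma}
\label{values}
Let $\Gamma\subset\partial M$ be non-empty and open, and let $x\ne x'$ be points of $M^\circ$. Then the map $f\mapsto(u^f(x),u^f(x'))$ from $\mathcal D(\Gamma)$ to $E_x\oplus E_{x'}$ is surjective.
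\end{lemma}

\subsection{The Dirichlet-to-Neumann operator and the Riccati equation}
Choose analytic coordinates $(x^a)$, $1\leqslant a\leqslant n-1$, and an analytic frame of $E$ on an open set $V\subset\partial M$. Extend the coordinates to be constant, and the frame to be parallel, along the geodesics normal to $\partial M$, and let $t=\dist(\cdot,\partial M)$. For small $t$ this gives the \emph{boundary normal} coordinates and frame. They are analytic, since they are obtained by solving analytic ordinary differential equations. In them
$$
g=dt^2+h_{ab}\,dx^adx^b,\qquad \nabla=d+\omega_a\,dx^a,\qquad \Delta=-\partial_t^2-H\partial_t+L,
$$
where the $\omega_a$ are real matrices and, with $\rho=(\det h)^{1/2}$,
\begin{equation}
\label{HL}
H=\tfrac12h^{ab}\partial_th_{ab},\qquad L=-\rho^{-1}(\partial_a+\omega_a)\,\rho h^{ab}(\partial_b+\omega_b).
\end{equation}
We regard $h$, $\omega$, $H$, and $L$ as objects on $V$ depending on the parameter $t$. The sign $\equiv$ means equality of pseudodifferential operators modulo smoothing ones, that is, equality of formal symbols.

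\begin{prop}
\label{factor}
There is a family $N(t)$ of properly supported classical matrix pseudodifferential operators of order one on $V$, smooth in $t\in[0,\varepsilon)$ and with principal symbol $\abs{\xi}_{h(t)}\Id$, such that $N(0)\equiv\Lambda_V$ and
\begin{equation}
\label{riccati}
\partial_tN\equiv N^2-HN-L.
\end{equation}
\end{prop}

Equation~\eqref{riccati} is the standard factorisation $\Delta\equiv-(\partial_t+H-N)(\partial_t+N)$ written out. See~\cite[Propositions~1.1 and~1.2]{LU89} for functions and~\cite[Lemma~3.2 and Proposition~3.3]{Cek20} for bundles, where the operator is $-N$. The latter reference treats Hermitian bundles in orthonormal frames. Our version follows by complexifying $E$ and changing the frame by a matrix independent of $t$.

\section{Continuation of local equivalences}
\label{cont}

\subsection{Local equivalences}
In this section we fix two analytic systems and an intertwining isomorphism $\phi$, covering $\psi$, as in Theorem~\ref{t1}. The manifolds have the same dimension $n$, since $\psi$ is a diffeomorphism. We assume only that $n\geqslant2$, except where stated otherwise. For $f\in\mathcal D(\Sigma_1)$ let $u_1^f$ and $u_2^f$ be the harmonic sections of $E_1$ and $E_2$ with boundary values $f$ and $\phi_*f$ respectively.

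\begin{defin}
A \emph{local equivalence} is an analytic isomorphism $F:E_1|_{U_1}\to E_2|_{U_2}$, where the sets $U_i\subset M_i^\circ$ are non-empty and open, that covers a diffeomorphism $\bar F:U_1\to U_2$ and satisfies
\begin{equation}
\label{equiv}
\bar F^*g_2=g_1,\qquad F^*\nabla^2=\nabla^1,\qquad F\circ u_1^f=u_2^f\circ\bar F\quad\text{for all }f\in\mathcal D(\Sigma_1).
\end{equation}
We call $U_1$ the \emph{domain} of $F$.
\end{defin}

The definition is symmetric: $F^{-1}$ is a local equivalence for $\phi^{-1}$, with the roles of the two systems exchanged. The following three lemmas say that local equivalences exist, are unique, and extend to normal balls. The first is proved in Section~\ref{auxs}.

\begin{lemma}
\label{exist}
If $n\geqslant3$, then a local equivalence exists. If $n=2$, $(M_1,g_1)=(M_2,g_2)$, and $\psi$ is the identity, then there is one that covers the identity.
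\end{lemma}

\begin{lemma}
\label{unique}
Any two local equivalences $F$ and $G$ agree over the intersection of their domains.
\end{lemma}
\begin{proof}
Let $x$ lie in both domains. If $\bar F(x)\ne\bar G(x)$, then Lemma~\ref{values} on $M_2$ gives $f$ such that $u_2^f$ vanishes at $\bar F(x)$ but not at $\bar G(x)$. By~\eqref{equiv} the vector $u_1^f(x)$ is then both zero and non-zero. Thus $\bar F(x)=\bar G(x)$, and so $F$ and $G$ agree on all vectors $u_1^f(x)$. By Lemma~\ref{values} on $M_1$ these fill the fibre over $x$.
\end{proof}

A \emph{normal ball} of radius $\delta$ about $x\in M_i^\circ$ is an open subset of $M_i^\circ$ onto which $\exp_x$ maps the $\delta$-ball of $T_xM_i$ diffeomorphically.

\begin{lemma}
\label{extend}
Let $x$ lie in the domain of a local equivalence $F$. If there are normal balls $B_1$ about $x$ and $B_2$ about $\bar F(x)$ of the same radius $\delta$, then $B_1$ is the domain of a local equivalence.
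\end{lemma}
\begin{proof}
Choose an orthonormal basis of $T_xM_1$ and a basis of $(E_1)_x$, and carry them to $\bar F(x)$ by $d\bar F$ and $F$. On each $B_i$ these bases determine normal coordinates and, by parallel transport along radial geodesics, a frame of $E_i$. The coordinates and frames are analytic. Hence the components of $g_i$, $\nabla^i$, and $u_i^f$ are analytic functions on the $\delta$-ball of $\mathbb R^n$.

Since $\bar F$ preserves geodesics and $F$ preserves parallel transport, near the origin $F$ is the identity in these coordinates and frames. By~\eqref{equiv} the components for $i=1$ and $i=2$ agree near the origin, and hence on the whole ball. Thus, identifying the coordinates and frames defines a local equivalence with domain $B_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}
By Lemma~\ref{exist} the union of the domains of all local equivalences is a non-empty open subset of $M_1^\circ$. Let $\Omega$ be one of its connected components. By Lemma~\ref{unique} the local equivalences glue to a map $\Phi:E_1|_\Omega\to E_2$, which covers a map $\Psi:\Omega\to M_2^\circ$. The map $\Phi$ commutes with parallel transport, which preserves the inner products of both bundles. Hence the operator norm $C=\|\Phi_x^{-1}\|$ does not depend on $x\in\Omega$, and by~\eqref{equiv}
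\begin{equation}
\label{bound}
|u_1^f(x)|\leqslant C\,|u_2^f(\Psi(x))|\qquad\text{for all }x\in\Omega,\ f\in\mathcal D(\Sigma_1).
\end{equation}

\medskip\noindent\underline{\em Step~1.}
We show that $\Omega=M_1^\circ$. Since $M_1^\circ$ is connected, it suffices to show that $\Omega$ is closed in it. Let $x_k\in\Omega$ converge to $x\in M_1^\circ$. Passing to a subsequence, we may assume that $\Psi(x_k)$ converges to a point $y\in M_2$.

Suppose that $y\in\partial M_2$. Lemma~\ref{values}, applied to $\Gamma=\psi^{-1}(\Sigma_2\setminus\{y\})$, gives $f\in\mathcal D(\Gamma)$ with $u_1^f(x)\ne0$. But $u_2^f(y)=(\phi_*f)(y)=0$, which contradicts~\eqref{bound} at $x_k$ for large $k$.

Thus $x$ and $y$ are both interior points. Hence there is $\delta>0$ such that for all large $k$ both $x_k$ and $\Psi(x_k)$ have normal balls of radius $\delta$. By Lemma~\ref{extend} the ball about $x_k$ lies in $\Omega$, and for large $k$ it contains $x$. Therefore $x\in\Omega$.

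Exchanging the two systems, we see that the inverses of local equivalences glue to a map defined over all of $M_2^\circ$. This map is inverse to $\Phi$. So $\Phi$ is an analytic isomorphism from $E_1|_{M_1^\circ}$ onto $E_2|_{M_2^\circ}$ that satisfies~\eqref{equiv}.

\medskip\noindent\underline{\em Step~2.}
We extend $\Phi$ to the boundary. The distance $t_i(x)$ from $x\in M_i^\circ$ to $\partial M_i$ is the largest $r$ such that all unit speed geodesics from $x$ are defined in $M_i^\circ$ on $[0,r)$. Hence the isometry $\Psi$ satisfies $t_2\circ\Psi=t_1$, and takes the gradient of $t_1$ to the gradient of $t_2$ near the boundary.

For small $\varepsilon$, normal geodesics and parallel transport along them identify $E_i$ over $\{t_i<2\varepsilon\}$ analytically with $E_i|_{\partial M_i}\times[0,2\varepsilon)$. The map $\Psi$ preserves $t$ and $\partial_t$, and $\Phi$ preserves parallel transport. Therefore
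$$
\Phi(v,t)=(\hat\phi(v),t)\qquad\text{for }0<t<2\varepsilon,
$$
where $\hat\phi:E_1|_{\partial M_1}\to E_2|_{\partial M_2}$ is the analytic isomorphism given by $\Phi$ at $t=\varepsilon$. Using the same formula at $t=0$, we extend $\Phi$ to an analytic isomorphism $E_1\to E_2$. By continuity, $\Phi$ and its base map $\Psi$ satisfy~\eqref{equiv} on all of $M_1$.

\medskip\noindent\underline{\em Step~3.}
It remains to compare $\Phi$ with $\phi$. At a point $x\in\Sigma_1$ the last relation in~\eqref{equiv} reads
$$
\Phi(f(x))=(\phi_*f)(\Psi(x))\qquad\text{for all }f\in\mathcal D(\Sigma_1).
$$
If $\Psi(x)\ne\psi(x)$, this fails for any $f$ with $f(x)\ne0$ and $\Psi(x)\notin\psi(\supp f)$. So $\Psi(x)=\psi(x)$, and then $\Phi(f(x))=\phi(f(x))$ for all $f$. Thus $\Phi|_{\Sigma_1}=\phi$. Finally, if $\phi$ is Euclidean, then $\Phi$ is an isometry on one fibre, and by parallel transport on every fibre.
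\qed

\section{Vector bundles over surfaces}
\label{2dim}

\subsection{Proof of Theorem~\ref{t2}}
A conformal change of the metric on a surface preserves harmonic sections, and multiplies both Dirichlet-to-Neumann operators by the same positive function. So the hypothesis holds for every metric in $c$. As in~\cite{GK24}, we choose an analytic one by uniformisation: the conformal double of $M$ carries a conformal metric of constant curvature, and such a metric is analytic in isothermal charts.

By Lemma~\ref{exist} there is a local equivalence covering the identity. The proof of Theorem~\ref{t1} uses the condition $n\geqslant3$ only through that lemma, so it yields an isomorphism $\Phi$ with all the properties listed in Theorem~\ref{t1}. Its base map $\Psi$ is analytic and equals the identity on a non-empty open set. Hence $\Psi$ is the identity.
\qed

\section{Proofs of auxiliary results}
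\label{auxs}

\subsection{Proof of Lemma~\ref{values}}
Let $(v,v')\in E_x\oplus E_{x'}$ be orthogonal to the image, and put $\mu=v\delta_x+v'\delta_{x'}$. We must show that $\mu=0$. Take $z_0$ as in (E2). By (E1) there is a smooth section $z_1$ with $\Delta z_1=\mu-\Delta z_0$ and $z_1|_{\partial M}=0$. Then $z=z_0+z_1$ solves $\Delta z=\mu$, is smooth away from $x$ and $x'$, and vanishes on $\partial M$. For every $f\in\mathcal D(\Gamma)$, Green's formula gives
$$
0=\mu(u^f)=z_0(\Delta u^f)+\int_M\langle\Delta z_1,u^f\rangle=-\int_{\partial M}\langle\nabla_\nu z,f\rangle.
$$
So $\nabla_\nu z=0$ on $\Gamma$. Since $M\setminus\{x,x'\}$ is connected, (UC) shows that $z$ is supported in $\{x,x'\}$. Thus $z$ is a finite combination of derivatives of delta functions. If it were non-zero and of order $m$, then by ellipticity $\Delta z$ would have order $m+2$. But $\mu$ is a measure. Hence $z=0$ and $\mu=0$.
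\qed

\subsection{Proof of Lemma~\ref{exist}}
Choose analytic coordinates and an analytic frame on an open set $V\subset\Sigma_1$, and carry them to $\psi(V)$ by $\psi$ and $\phi$. In the corresponding boundary normal coordinates and frames the two systems give objects $h_i$, $\omega_i$, $H_i$, $L_i$, $N_i$ on the same set $V$. For any such pair $Q_1$, $Q_2$ write
$$
[Q]_k=\partial_t^k(Q_1-Q_2)\big|_{t=0}.
$$
We prove by induction on $k\geqslant 0$ that, on all of $V$,
\begin{equation}
\label{ind}
[h]_j=0\ \text{ and }\ [N]_j\equiv0\quad\text{for }j\leqslant k,\qquad [\omega]_j=0\quad\text{for }j<k.
\end{equation}
Since $\phi$ intertwines the Dirichlet-to-Neumann operators, Proposition~\ref{factor} gives $N_1(0)\equiv N_2(0)$. Comparing principal symbols, we get $h_1(0)=h_2(0)$, and from now on we denote this metric by $h$. This proves~\eqref{ind} for $k=0$.

Assume~\eqref{ind} for some $k$, and put $S=[h]_{k+1}$ and $T=[\omega]_k$. By~\eqref{HL} and the Leibniz rule,
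$$
[N^2]_k\equiv0,\qquad [HN]_k\equiv\tfrac12(\tr_hS)\,N_1(0),\qquad [L]_k=-2h^{ab}T_a\partial_b-Z,
$$
where $Z$ is a matrix function that is zero if $T$ vanishes identically. Differentiating~\eqref{riccati} $k$ times for each system and subtracting, we obtain
\begin{equation}
\label{key}
[N]_{k+1}\equiv-\tfrac12(\tr_hS)\,N_1(0)+2h^{ab}T_a\partial_b+Z.
\end{equation}
We compare the symbols of order one on the two sides. Let $X$ be the vector $h$-dual to a covector $\xi\ne0$. On the left the symbol is $\partial_t^{k+1}(\abs{\xi}_{h_1}-\abs{\xi}_{h_2})|_{t=0}\Id$, and since $h_1$ and $h_2$ agree to order $k$, we get
$$
-\frac{S(X,X)}{2\abs{X}_h}\Id=-\frac12(\tr_hS)\abs{X}_h\Id+2\sqrt{-1}\,T(X).
$$
The imaginary part gives $T=0$, and the real part gives $S=(\tr_hS)h$. Taking the trace, we find $(n-2)\tr_hS=0$, so $S=0$ if $n\geqslant3$. In the second case of the lemma $S=0$ by hypothesis. The right-hand side of~\eqref{key} now vanishes, so $[N]_{k+1}\equiv0$. This completes the induction.

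By analyticity, $h_1=h_2$ and $\omega_1=\omega_2$ on a coordinate half-ball $W$ centred at a point of $V$. Thus, for every $f\in\mathcal D(\Sigma_1)$, the components of $u_1^f$ and $u_2^f$ solve the same equation on $W$. They have the same values on $\{t=0\}$ by definition, and the same normal derivatives there because $\phi$ intertwines the Dirichlet-to-Neumann operators. By (UC) they coincide on $W$. Hence identifying the coordinates and frames over $W\cap\{t>0\}$ defines a local equivalence. In the second case the two coordinate systems are the same, so this equivalence covers the identity.
\qed

\begin{thebibliography}{99}

\bibitem{CLLT26} C.~I.~C\^arstea, T.~Liimatainen, Y.-H.~Lin, W.~Trad, \emph{The conformal Poisson embedding method for the anisotropic Calder\'on problem with a potential}, arXiv:2610.13592.

\bibitem{Cek20} M.~Ceki\'c, \emph{Calder\'on problem for Yang--Mills connections}, J. Spectr. Theory \textbf{10} (2020), 463--513. Numbering as in arXiv:1704.01362.

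\bibitem{Gab21} R.~Gabdurakhmanov, \emph{On the Dirichlet-to-Neumann operator for the connection Laplacian}, arXiv:2112.13466.

\bibitem{GK24} R.~Gabdurakhmanov, G.~Kokarev, \emph{On Calderon's problem for the connection Laplacian}, Proc. Roy. Soc. Edinburgh Sect. A (2024), doi:10.1017/prm.2023.127; arXiv:2112.13419.

\bibitem{JW26} Y.~Jin, Z.~Wang, \emph{A geometric Calder\'on problem for differential forms}, arXiv:2611.24903.

\bibitem{JL05} M.~S.~Joshi, W.~R.~B.~Lionheart, \emph{An inverse boundary value problem for harmonic differential forms}, Asymptot. Anal. \textbf{41} (2005), 93--106.

\bibitem{KN63} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential geometry}, Vol.~I, Interscience, 1963.

\bibitem{LLS20} M.~Lassas, T.~Liimatainen, M.~Salo, \emph{The Poisson embedding approach to the Calder\'on problem}, Math. Ann. \textbf{377} (2020), 19--67.

\bibitem{LTU03} M.~Lassas, M.~Taylor, G.~Uhlmann, \emph{The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary}, Comm. Anal. Geom. \textbf{11} (2003), 207--221.

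\bibitem{LU01} M.~Lassas, G.~Uhlmann, \emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 771--787.

\bibitem{Lax56} P.~D.~Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem{LU89} J.~M.~Lee, G.~Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

\bibitem{Mal56} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem{MN57} C.~B.~Morrey, L.~Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

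\bibitem{My35} S.~B.~Myers, \emph{Riemannian manifolds in the large}, Duke Math. J. \textbf{1} (1935), 39--49.

\bibitem{OA1} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint (2026), github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Determination of a metric and a unitary connection from one boundary patch}, preprint (2026), github.com/openai/math.

\bibitem{Ta96} M.~E.~Taylor, \emph{Partial differential equations}, Vols.~I and~II, Springer, 1996.

\bibitem{Val26} C.~Valero, \emph{The Calder\'on problem for harmonic spinors}, arXiv:2610.03116.

\end{thebibliography}

\end{document}
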